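\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ttimes}{\mathbin{\ooalign{$\times$\cr\kern.2ex\raise.2ex\hbox{$\times$}}}}
\newcommand{\timess}{\mathbin{\ooalign{\kern.2ex$\times$\cr\raise.2ex\hbox{$\times$}}}}
\newcommand{\N}{\mathbb N}
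\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\Cat}{\mathscr C}
\newcommand{\Pol}{\mathcal O}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\spanlin}{span}

\begin{document}
\title[Interpolating products and cube complexes]{Interpolating products of compact matrix quantum groups and CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromada and Weber constructed a countable family of products of compact matrix quantum groups lying between the tensor product and the free product. We classify all products that are given by universal relations. They correspond to certain actions of two-generated groups on CAT(0) square complexes. This follows from a classification of all quantum groups between $O_{N_1}^+\times\dots\times O_{N_r}^+$ and $U_{N_1}^+*\dots*U_{N_r}^+$ for arbitrary $N_i\ge2$, with no assumption of easiness. For two orthogonal factors of size at least three the list is explicit. It consists of the products of Gromada and Weber and one new series.
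\end{abstract}

\maketitle
\section*{Introduction}

Two compact matrix quantum groups $G$ and $H$ in the sense of Woronowicz \cite{Wor87} can be combined in two extreme ways, both due to Wang. In the tensor product $G\times H$ \cite{Wan95b} their function algebras commute. In the free product $G*H$ \cite{Wan95a} they satisfy no mutual relations.

Gromada and Weber \cite{GW22} found products in between. Write $x,x',x_i$ for entries of the fundamental representation of $G$ and $y,y_i$ for those of $H$. Then $G\ttimes H$ is the subgroup of $G*H$ in which $x'x^*$ and $x^*x'$ commute with $y$. The product $G\timess H$ is defined symmetrically, and $G\times_0H$ is the intersection of the two. Finally, $G\times_{2k}H$ is given by $x_1y_1\cdots x_ky_k=y_1x_1\cdots y_kx_k$. According to \cite[Theorem B]{GW22}, if $l$ divides $k$, then
$$G*H\supset G\ttimes H,\ G\timess H\supset G\times_0H\supset G\times_{2k}H\supset G\times_{2l}H\supset G\times H,$$
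and the strictness of the last three inclusions is governed by the degrees of reflection of $G$ and $H$. That theorem supplies examples, and it leaves the following question open.
\begin{quote}
What are \emph{all} the products between the tensor product and the free product?
\end{quote}

Partial answers concern special situations. Extensions by $\hat\Z_2$ were related to unitary quantum groups in \cite{GW22} and, beyond the easy case, by Gromada \cite{Gro22}. Freslon \cite{Fre19} classified the non-crossing partition quantum groups on two self-dual colors. For some very small fusion categories, the categories between the free and the tensor product were determined by Liu \cite{Liu15} and by Izumi, Morrison and Penneys \cite{IMP13}. We know of no earlier description of all intermediate quantum groups for a pair of free quantum groups. The main difficulty is that these need not a priori be easy in the sense of \cite{BS09}.

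Our answer is geometric. A \emph{cubulation} consists of a group $\Gamma$ with generators $a_1,\dots,a_r$ acting on a CAT(0) cube complex, and a vertex $o$ which is adjacent to every $a_io$. We require that the hyperplanes through these $r$ edges represent every orbit of hyperplanes exactly once. The $i$-th orbit is said to have \emph{color} $i$.

\begin{customthm}{A}[Theorem \ref{T.main}]\label{T.A}
Let $N_1,\dots,N_r\ge2$. The quantum groups $K$ with
$$O_{N_1}^+\times\dots\times O_{N_r}^+\subset K\subset U_{N_1}^+*\dots*U_{N_r}^+$$
are in one-to-one correspondence with the cubulations in which two hyperplanes of the same color $i$ cross only if $N_i=2$. Inclusions correspond to morphisms of cubulations. If all $N_i\ge3$, then every such $K$ is easy.
\end{customthm}

We prove this for the deformations $O^+(F)$, $U^+(F)$ as well. Every compact matrix quantum group is a subgroup of some $U^+(F)$, so we can then answer the question above. An \emph{interpolating product} assigns to every pair $G,H$ a quantum group between $G\times H$ and $G*H$. It has to be compatible with passing to subgroups, and it may depend on the fundamental representations only through the spans of their entries (Definition \ref{D.product}). All the products recalled above are of this kind.

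\begin{customthm}{B}[Theorem \ref{T.products}, Corollaries \ref{C.many} and \ref{C.assoc}]\label{T.B}
Interpolating products are in one-to-one correspondence with the cubulations with $r=2$ in which hyperplanes of the same color do not cross and no group element exchanges the two sides of a hyperplane. There are $2^{\aleph_0}$ of them. Only the free product and the tensor product are associative.
\end{customthm}

For orthogonal factors the group $\Gamma$ is dihedral and the cubulations can be listed. One new series $*_l$ appears (Definition \ref{D.starl}).

\begin{customthm}{C}[Theorems \ref{T.orth} and \ref{T.strict}]\label{T.C}
For $N,M\ge3$, the quantum groups between $O_N^+\times O_M^+$ and $O_N^+*O_M^+$ are exactly those given by the products
$${*}={*_0}\supset{*_1}\supset{*_2}\supset\dots\supset{*_\infty}\supset{\ttimes},\,{\timess}\supset{\times_0}\supset{\times_{2k}}\qquad(k\in\N).$$
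For arbitrary orthogonal $G$ and $H$, these products are pairwise distinct if and only if both $G$ and $H$ properly contain $\{\pm1\}$.
\end{customthm}

In Section \ref{sec.cub} we associate a quantum group to a cubulation. Its intertwiners are the disc diagrams of the complex \cite{Sag95}. The construction is related to graph products \cite{CF17} and to partial commutation relations \cite{SW19}. In Section \ref{sec.graph} we build a cube complex from an arbitrary intermediate quantum group, using bimodules over Q-systems. In Section \ref{sec.class} we show that this complex accounts for all intertwiners. There we study a shortest unexplained relation, which is also the starting point of \cite{IMP13,Liu15}. Sections \ref{sec.prod} and \ref{sec.orth} contain the proofs of Theorems \ref{T.B} and \ref{T.C}.

\section{Preliminaries}

We refer to \cite{NT13} for compact quantum groups and rigid C*-tensor categories.

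\subsection{Free quantum groups}
A compact matrix quantum group $G$ is identified with its Hopf $*$-algebra $\Pol(G)$ together with a unitary fundamental representation $u$. Its \emph{degree of reflection} is the $m\in\N_0$ for which the subgroup defined by $u=z\cdot1$ is $\hat\Z_m$, where $\Z_0=\Z$.

Let $F$ be an invertible matrix of size $N\ge2$, scaled so that $\Tr F^*F=\Tr(F^*F)^{-1}=:\delta$. Then $\delta\ge N$, with equality exactly if $F$ is unitary. The quantum group $U^+(F)$ is defined by the unitarity of $u$ and $\bar u:=F(u_{ij}^*)F^{-1}$. If $F\bar F=\pm1$, then $O^+(F)$ is its subgroup given by $u=\bar u$. In this case the vector $R=\sum_ke_k\otimes Fe_k$ is fixed by $u\otimes\bar u$ and $\bar u\otimes u$, and
$$R^*R=\delta,\qquad(R^*\otimes1)(1\otimes R)=\pm1.$$
We call $R$ a \emph{cup} and $R^*$ a \emph{cap}. The choice $F=1$ gives $U_N^+$ and $O_N^+$.

\subsection{Diagrams and Tannaka--Krein duality}\label{secc.TK}
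Fix $r\ge2$ and matrices $F_1,\dots,F_r$ with $F_i\bar F_i=\pm1$, with associated data $u_i,\delta_i,R_i$. The index $i$ is called the \emph{color}. A quantum group $K$ is \emph{intermediate} if
$$L:=O^+(F_1)\times\dots\times O^+(F_r)\subset K\subset U^+(F_1)*\dots*U^+(F_r).$$
For a word $w$ in $a_1^{\pm1},\dots,a_r^{\pm1}$, let $u^w$ be the corresponding tensor product of the $u_i$ and $\bar u_i$. By Tannaka--Krein duality \cite{Wor88}, intermediate quantum groups correspond, reversing inclusions, to certain families of subspaces $\Cat(w,w')\subset\Mor_L(u^w,u^{w'})$. These are the families which contain the identities and the cups $\emptyset\to a_i^{\pm1}a_i^{\mp1}$ and are closed under compositions, adjoints and tensor products.

The space $\Mor_L(u^w,u^{w'})$ has a basis indexed by the pairings whose strings join points of equal color and in which strings of equal color do not cross \cite{Ban96,Wan95b}. The operations on this basis depend only on the $\delta_i$ and on the signs $F_i\bar F_i$. The signs do not affect which families are closed. Indeed, multiply each cup and cap of color $i$ by $(-1)^j$, where $j$ is the number of strands of color $i$ to its left. This reverses the sign in the zigzag relation and preserves the other Temperley--Lieb relations. The resulting linear bijections respect compositions and adjoints, and they respect tensor products up to signs depending only on the words.

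In Sections \ref{sec.cub}--\ref{sec.class} we therefore assume that $O^+(F_i)=SU_{q_i}(2)$, where $0<q_i\le1$ and $\delta_i=q_i+q_i^{-1}$. In an orthonormal basis $\xi_\pm$ of $\C^2$ we have
$$R_i=q_i^{-1/2}\,\xi_+\otimes\xi_--q_i^{1/2}\,\xi_-\otimes\xi_+.$$
If $q_i=1$, the flip on $\C^2\otimes\C^2$ equals $1-R_iR_i^*$.

A \emph{diagram} is a pairing of two rows of colored points by strings joining points of equal color, such that two strings of the same color $i$ cross only if $q_i=1$. Here two strings \emph{cross} if their ends alternate along the boundary. Placing $R_i$, $R_i^*$ or the identity on each string turns a diagram $p$ into an $L$-intertwiner $T_p\ne0$, which we often identify with $p$. Compositions, tensor products, adjoints, rotations and partial traces of diagrams are non-zero multiples of the diagrams obtained pictorially.

\subsection{Median graphs}
We work with the 1-skeleta of CAT(0) cube complexes, which are the \emph{median graphs}. They need not be locally finite. A \emph{square} is a 4-cycle. A \emph{homotopy} between two walks is a sequence of steps, each of which inserts or deletes a backtrack, or replaces two consecutive sides of a square by the other two. A \emph{hyperplane} is a class of edges under the equivalence relation generated by being opposite in a square. Two hyperplanes \emph{cross} if they contain adjacent sides of a square. We use the following standard facts \cite{Sag95,Che00,Gen23}.
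\begin{enumerate}
\item[(M1)] A connected bipartite graph is median if and only if every closed walk is homotopic to a trivial one, there is no subgraph $K_{2,3}$, and any three edges at a vertex which pairwise span squares lie in a 3-cube.
\item[(M2)] Removing a hyperplane leaves two components, its \emph{sides}. Distinct vertices are separated by some hyperplane.
\item[(M3)] Two distinct edges at a vertex lie in distinct hyperplanes, and they span a square if and only if these hyperplanes cross. A hyperplane which separates two edges of another hyperplane crosses it.
\item[(M4)] A connected set of vertices which contains the fourth corner of a square whenever it contains three is convex. Convex sets are intersections of sides of hyperplanes.
\end{enumerate}

\section{Quantum groups associated to cubulations}\label{sec.cub}

\subsection{Cubulations}
Let $\F$ be the free group on $a_1,\dots,a_r$.

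\begin{defn}
A \emph{cubulation} $\X=(\Gamma,X,o)$ consists of a quotient $\Gamma$ of $\F$, a median graph $X$ with an action of $\Gamma$, and a vertex $o$ adjacent to every $a_io$, such that the hyperplanes of the edges $\{o,a_io\}$ represent every orbit of hyperplanes exactly once. The hyperplanes in the $i$-th orbit and their edges have \emph{color} $i$. We call $\X$ \emph{admissible} if two hyperplanes of color $i$ cross only when $\delta_i=2$.

Suppose that $\F\to\Gamma'$ factors through $\Gamma$. A \emph{morphism} $\X\to\X'$ is an equivariant map $X\to X'$ sending $o$ to $o'$, edges to edges, and each hyperplane into a hyperplane.
\end{defn}

The action need not be faithful. Let $\sep(x)$ be the formal sum modulo $2$ of the hyperplanes separating $o$ from $x$. It determines $x$, and it can be computed along any walk from $o$ to $x$. A morphism $\psi$ induces a map $\phi$ on hyperplanes, which is determined by equivariance, and
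\begin{equation}\label{eq.sep}
\sep(\psi(x))=\phi(\sep(x)).
\end{equation}
Hence there is at most one morphism $\X\to\X'$. We identify isomorphic cubulations.

\begin{ex}
The group $\F$ acting on its Cayley tree is a cubulation. So is $\Z^r$ acting on the grid, and so is $\Z_2^r$ acting on the $r$-cube. These will give the free product of the $U^+(F_i)$, their tensor product, and $L$, respectively. For $r=2$, let $a_1$ rotate a 3-cube by a quarter turn and let $a_2$ exchange the two rotated faces. This cubulation is admissible only if $\delta_1=2$.
\end{ex}

\subsection{The associated quantum group}
Let $\X$ be admissible. A word $w=c_1\cdots c_n$ determines the walk $o,c_1o,c_1c_2o,\dots,wo$. A homotopy between two walks determines a pairing of their edges: draw a cup, a cap or a crossing for each step and compose. The hyperplane is constant along a string, and two crossing strings must meet at some step. So we have the following.
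\begin{equation}\label{eq.strings}
\parbox{0.8\textwidth}{In the pairing of a homotopy, each string joins edges of one hyperplane, and crossing strings have crossing hyperplanes.}
\end{equation}
In particular, the pairing is a diagram.

\begin{defn}
If $w=w'$ in $\Gamma$, let $\Cat_\X(w,w')$ be spanned by the diagrams of all homotopies from the walk of $w$ to the walk of $w'$. Otherwise put $\Cat_\X(w,w')=0$. For $w=1$ in $\Gamma$, the diagrams of homotopies from the trivial walk to the walk of $w$ are called \emph{fillings} of $w$.
\end{defn}

Homotopies can be composed, reversed, translated by $\Gamma$ and juxtaposed. Thus $\Cat_\X$ satisfies the conditions of Subsection \ref{secc.TK} and defines an intermediate quantum group $K_\X$.

\subsection{Inclusions}
Let $A(X)$ be the right-angled Artin group generated by the hyperplanes of $X$, in which crossing hyperplanes commute. Let $p$ be a diagram from $\emptyset$ to $w$, and let $h_1,\dots,h_n$ be the hyperplanes along the walk of $w$. We call $p$ \emph{balanced} in $\X$ if $w=1$ in $\Gamma$ and $h_1^{\epsilon_1}\cdots h_n^{\epsilon_n}=1$ in $A(X)$ whenever the signs $\epsilon_j$ are opposite at the two ends of each string.

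\begin{lem}\label{L.balanced}
Every diagram lying in $\Cat_\X(\emptyset,w)$ is balanced. In a balanced diagram each string joins edges of one hyperplane, and the hyperplanes of crossing strings are equal or cross.
\end{lem}
\begin{proof}
Give $\xi_{\epsilon_1}\otimes\dots\otimes\xi_{\epsilon_n}$ the degree $h_1^{\epsilon_1}\cdots h_n^{\epsilon_n}$. Each step of a homotopy preserves degrees, so $\Cat_\X(\emptyset,w)$ is supported in degree $1$. The support of $T_p$ consists of all tensors with opposite signs on each string. This proves the first claim.

Let $p$ be balanced. Reversing the signs on one string and abelianizing shows that its two ends have the same hyperplane. Let $h\ne k$ be hyperplanes which do not cross. Send them to the generators of the integer Heisenberg group, and send all other hyperplanes to $1$. Then $h_1^{\epsilon_1}\cdots h_n^{\epsilon_n}$ is sent to $[h,k]^d$ with $d=\sum\pm\epsilon_s\epsilon_t$. The sum runs over the crossing pairs of an $h$-string $s$ and a $k$-string $t$, and $\epsilon_s$ is the sign at the left end of $s$. Since $d$ vanishes for all choices of signs, there is no such pair.
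\end{proof}

Every edge of the Cayley tree of $\F$ maps to an edge of $X$, so it has a hyperplane in $X$.

\begin{prop}\label{P.order}
For admissible $\X,\X'$ the following are equivalent.
\begin{enumerate}
\item $K_\X\supset K_{\X'}$.
\item Every filling in $\X$ is balanced in $\X'$.
\item The map $\F\to\Gamma'$ factors through $\Gamma$. Edges of the Cayley tree with equal hyperplanes in $X$ have equal hyperplanes in $X'$, and those with crossing hyperplanes in $X$ have equal or crossing hyperplanes in $X'$.
\item There is a morphism $\X\to\X'$.
\end{enumerate}
In particular, $K_\X$ determines $\X$.
\end{prop}
\begin{proof}
(1)$\Rightarrow$(2) follows from Lemma \ref{L.balanced}.

(2)$\Rightarrow$(3). A word which is trivial in $\Gamma$ has a filling by (M1), so it is trivial in $\Gamma'$. Let $e,e'$ be edges of the Cayley tree whose hyperplanes $h,h'$ in $X$ are equal or cross. Choose edges $f\in h$ and $f'\in h'$ starting at a common vertex $x$, which are equal or span a square, respectively. Orient $e$ and $e'$ so that they start on the side of $h$, respectively $h'$, containing $x$. A chain of squares from $e$ to $f$ gives a walk $\beta$ from the origin of $e$ to $x$ along which $e$ slides to $f$. Choose $\beta'$ for $e'$ in the same way.

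Let $\gamma$ be the path in the tree from the origin of $e$ to that of $e'$, and let bars denote reversal. In $X$, the walk $\gamma$ is homotopic to $\beta\bar\beta'$. So $(e\bar e\,\gamma\,e'\bar e'\,\bar\gamma)^2$ is homotopic to $\beta(f\bar ff'\bar f')^2\bar\beta$, and the eight displayed edges are only slid across squares. Number them from $1$ to $8$. If $f=f'$, cancel $2$ with $3$. Otherwise use the square to reorder them as $1,2,5,6,3,4,7,8$, and cancel $2$ with $5$ and $4$ with $7$. Contract the rest, and conjugate the word so that its walk starts at $o$. We get a filling in which a string joins $e$ to $e'$, or a string ending on $e$ crosses a string ending on $e'$. Now Lemma \ref{L.balanced} applies in $\X'$.

(3)$\Rightarrow$(4). By (3) we have an equivariant map $\phi$ on hyperplanes. Call $x\in X$ \emph{good} if \eqref{eq.sep} holds for some vertex $\psi(x)\in X'$. The points of $\Gamma o$ are good. Suppose that $x$ and its two neighbors in a square with hyperplanes $h,k$ are good. If $\phi(h)=\phi(k)$, then the fourth corner is good, with image $\psi(x)$. Otherwise $\phi(h)$ and $\phi(k)$ cross, and the fourth corner is good by (M3). By (M4), the component of good vertices containing $\Gamma o$ is convex. It meets both sides of every hyperplane, so it is all of $X$. By \eqref{eq.sep}, $\psi$ maps edges of $h$ to edges of $\phi(h)$. It is equivariant since $\sep(gx)=\sep(go)+g\sep(x)$.

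(4)$\Rightarrow$(1). A morphism maps a square onto a square or folds it onto a single edge. In the second case both hyperplanes of the square have the same color $i$, so $q_i=1$ and the crossing equals $1-R_iR_i^*$. Thus each step of a homotopy in $X$ is a linear combination of homotopies in $X'$, and $\Cat_\X\subset\Cat_{\X'}$.
\end{proof}

\section{The median graph of an intermediate quantum group}\label{sec.graph}

Fix an intermediate quantum group $K$. The graph that we are looking for usually has vertices outside the orbit of the base point. To find them, we enlarge the representation category of $K$.

\subsection{A 2-category}
What follows is a concrete form of the 2-category of Q-systems and their bimodules (see \cite{CHJP22}). We omit tensor signs between representations. A \emph{lift} of a finite-dimensional unitary representation of $L$ is a unitary representation of $K$ on the same space which restricts to it. For a word $V$ in the representations $u_i$ of $L$, let $\bar V$ be the reversed word and let $R_V\colon\C\to V\bar V$ be given by nested cups.

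\begin{defn}
An \emph{object} $x$ is a word $V_x$ with a lift $Q_x$ of $V_x\bar V_x$, such that $R_{V_x}\colon\C\to Q_x$ and the multiplication $1\otimes R_{\bar V_x}^*\otimes1\colon Q_xQ_x\to Q_x$ are $K$-intertwiners.

An \emph{arrow} $E\colon x\to y$ is a representation $|E|$ of $L$ with a lift $M_E$ of $V_x|E|\bar V_y$, such that the multiplications $Q_xM_E\to M_E$ and $M_EQ_y\to M_E$, given by the same nested caps, are $K$-intertwiners.

For $E,E'\colon x\to y$, the space of \emph{morphisms} $\Mor(E,E')$ consists of those $T\in\Mor_L(|E|,|E'|)$ for which $1\otimes T\otimes1\in\Mor_K(M_E,M_{E'})$.
\end{defn}

For $E\colon x\to y$ and $E'\colon y\to y'$ put $|EE'|=|E||E'|$. Inserting $R_{\bar V_y}$ embeds $V_x|E||E'|\bar V_{y'}$ in $M_EM_{E'}$. The range projection is a multiple of $(\mu\otimes1)(1\otimes\mu'^*)$, where $\mu,\mu'$ are the two multiplications by $Q_y$. So the range is $K$-invariant, and this defines $M_{EE'}$. The product is strictly associative, the identity arrow $1_x$ is given by $Q_x$, and morphisms are closed under composition, adjoints and tensor products. For the object $\star$ given by the empty word, the arrows $\star\to\star$ are the representations of $K$.

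Subarrows exist, again by restricting the lift:
\begin{equation}\label{eq.sub}
\parbox{0.8\textwidth}{If $\iota\in\Mor_L(U,|E|)$ is a non-zero multiple of an isometry and $\iota\iota^*\in\End(E)$, then there is an arrow $E'$ with $|E'|=U$ and $\iota\in\Mor(E',E)$.}
\end{equation}

We also need conjugates. The representations $u^w$ have the same quantum dimension for $K$ and for $L$. Quantum dimension is additive and cannot increase under restriction, so restriction preserves it for all representations of $K$. Hence it preserves standard solutions of the conjugate equations, and these are unique up to a unitary \cite[Section 2.2]{NT13}. So for each lift $M$ of a word $U$ there is a unique lift $\bar M$ of $\bar U$ such that $R_U$ is fixed by $M\bar M$ and $R_{\bar U}$ is fixed by $\bar MM$. In particular $\bar Q_x=Q_x$.

If $|E|$ is a word, then $\bar M_E$ defines an arrow $\bar E\colon y\to x$, whose multiplications are rotations of the adjoints of those of $E$. Composing $1\otimes R_{V_x|E|\bar V_y}\colon Q_x\to Q_xM_E\bar M_E$ with the multiplication shows that $R_{|E|}\in\Mor(1_x,E\bar E)$. The same holds for $\bar E$. Thus rotations, partial traces and Frobenius reciprocity are available.

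\subsection{Letters and squares}
A \emph{letter} of color $i$ is an arrow $e$ with $|e|=u_i$. A \emph{unit} is an arrow $z$ with $|z|=\C$, the trivial representation. Then $z\bar z$ and $\bar zz$ are identity arrows. Isomorphic letters are equal, and so are isomorphic units. We write $e\approx f$ if $f=ez$ for a unit $z$.

A \emph{path} is a composable sequence of letters and units. We use the same symbol for its product. From now on we keep only the objects which can be reached from $\star$ by a path. The \emph{boundary} of a diagram in $\Mor(\pi,\pi')$ is the cyclic word $\pi'\bar\pi$.

Let a diagram be a morphism and let $\sigma$ be an arc of its boundary. Rotate the diagram to a morphism $T$ with target $\sigma$. Then $TT^*\in\End(\sigma)$ is a non-zero multiple of the diagram which repeats the strings inside $\sigma$ in both rows and joins the other letters vertically. We call this \emph{doubling along $\sigma$}. It is the usual way of producing projective partitions \cite{FW16}.

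\begin{lem}\label{L.local}
Let a diagram be a morphism, and let $\bar e,f$ be consecutive letters of its boundary.
\begin{enumerate}
\item If they are joined by a string, then $e\approx f$.
\item If their strings cross, then there are letters $e',f'$ such that the crossing lies in $\Mor(ef',fe')$.
\end{enumerate}
Moreover, whenever the crossing lies in $\Mor(ef',fe')$ and $e\not\approx f$, we have $\bar e\not\approx f'$.
\end{lem}
\begin{proof}
Let $e\colon x\to y$ have color $i$ and let $f$ have color $j$.

(1) Doubling along $\bar ef$ gives $R_iR_i^*\in\End(\bar ef)$. By \eqref{eq.sub}, $R_i\in\Mor(z,\bar ef)$ for a unit $z$. Rotating, we get $f=ez$.

(2) Double along the arc which starts at the partner of $f$ and ends with $\bar ef$. The new boundary contains the arc $\bar ef\bar fe$, in which $\bar e$ is joined to $e$ while $f$ and $\bar f$ are joined to letters outside. Doubling along this arc gives $\iota\iota^*$, where $\iota\colon u_ju_j\to u_iu_ju_ju_i$ adds a cup joining the outer points. By \eqref{eq.sub} there is an arrow $E\colon y\to y$ with $|E|=u_ju_j$ and $\iota\in\Mor(E,\bar ef\bar fe)$. Composing $\iota$ and $\iota^*$ with cups and caps of $e$ and $f$, we find
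$$R_j\in\Mor(1_y,E),\qquad1\otimes R_j^*\otimes1\in\Mor(EE,E).$$
Hence $V_t:=V_yu_j$ and $Q_t:=M_E$ define an object $t$. Regarded as a lift of $V_yu_j\bar V_t$, the representation $Q_t$ defines a letter $f'\colon y\to t$ with $f'\bar f'=E$.

The boundary $\bar ef\bar fef'\bar f'$ of $\iota$ contains the arc $\bar fef'$, in which $\bar f$ is joined to $f'$. Doubling along it and using \eqref{eq.sub} gives a letter $e'$ and a morphism $e'\to\bar fef'$ which adds a cup joining the outer points. It rotates to the crossing $fe'\to ef'$, and we take the adjoint.

For the last claim, suppose $\bar e\approx f'$. Then $i=j$, so $q_i=1$, and the crossing $1-R_iR_i^*$ also lies in $\End(ef')$. Hence the identity diagram lies in $\Mor(ef',fe')$, and $e\approx f$ by (1).
\end{proof}

\subsection{The graph}
We consider the following \emph{moves} on paths, and their inverses.
\begin{itemize}
\item Regrouping: multiply a unit into a neighbor, or delete an identity arrow.
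\item Delete $e\bar e$, where $e$ is a letter.
\item Replace $ef'$ by $fe'$, provided $e\not\approx f$ and the crossing lies in $\Mor(ef',fe')$.
\end{itemize}
A sequence of moves from $\pi$ to $\pi'$ gives a diagram in $\Mor(\pi,\pi')$.

\begin{defn}
The vertices of $Y$ are the classes $[\pi]$ of paths starting at $\star$, modulo moves and appending units. The edges join $[\pi]$ to $[\pi e]$ for letters $e$. The base vertex $o$ is the class of the empty path.
\end{defn}

The graph $Y$ is connected, and it is bipartite by the parity of the number of letters. Closed paths at $\star$ act on $Y$ by concatenation from the left. Every path starting at $\star$ traces a walk in $Y$, and any other path traces a walk which is well defined up to this action.

\begin{lem}\label{L.lift}
We have $[\pi e]=[\pi f]$ if and only if $e\approx f$. Sequences of moves on a path induce homotopies of its walk, and every homotopy is induced by a sequence of moves with the same diagram.
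\end{lem}
\begin{proof}
If $[\pi e]=[\pi f]$, some diagram lies in $\Mor(\pi ez,\pi f)$ for a unit $z$. Its partial trace over $\pi$ is non-zero, so $f=ez$. The converse is clear.

Consequently, backtracks correspond to pairs $e,\bar ez$. By the last claim of Lemma \ref{L.local}, a move of the third kind passes across a square with four distinct vertices. Conversely, let $[\pi],[\pi e],[\pi ef']=[\pi fe'],[\pi f]$ be a square. After changing $e'$ by a unit, moves lead from $\pi ef'$ to $\pi fe'$. The partial trace over $\pi$ gives a diagram in $\Mor(ef',fe')$. By Lemma \ref{L.local}(1) it joins no consecutive letters, so it is the crossing.
\end{proof}

\begin{prop}\label{P.median}
The graph $Y$ is median.
\end{prop}
\begin{proof}
We check (M1). A closed walk at $o$ is traced by a path which moves turn into a unit, so it is homotopic to the trivial walk.

Lemmas \ref{L.local} and \ref{L.lift} give the following rule. Let $y,x,y'$ be consecutive vertices of a closed walk, and consider the diagram of a homotopy contracting the walk. If the two edges at $x$ are joined, then $y=y'$. If their strings cross and $y\ne y'$, then they span a square.

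Suppose two squares $yxy't$ and $yxy't'$ share two sides. Contracting the walk $y,t,y',t',y$ across them joins the edge $yt$ to $yt'$, so $t=t'$. This excludes $K_{2,3}$.

Let $y_1,y_2,y_3$ be neighbors of $x$ lying in squares $xy_iy_{ij}y_j$. Contracting the hexagon $y_1y_{12}y_2y_{23}y_3y_{13}$ across these squares joins opposite edges. The strings at $y_1$ cross, so there is a square $y_{13}y_1y_{12}t$. Since there is no $K_{2,3}$, we have $t\ne y_2,y_3$. Replace $y_1$ by $t$ in the hexagon. Now $ty_{12}$ is joined to $y_2y_{23}$, so the strings at $y_{12}$ cross and there is a square $ty_{12}y_2t'$. Replace $y_{12}$ by $t'$. Then $t'y_2$ is joined to $y_2y_{23}$, so $t'=y_{23}$. Thus $t$ is adjacent to all three $y_{ij}$ and completes a 3-cube.
\end{proof}

\section{Classification of intermediate quantum groups}\label{sec.class}

We keep the notation of Section \ref{sec.graph} and show that all morphisms come from moves.

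\subsection{Syllables}
A \emph{block} is a sequence of $k\ge1$ letters whose walk goes back and forth along one edge. It can be regrouped as $e\bar ee\cdots z$, where $e$ is its first letter and $z$ is a unit. So all Temperley--Lieb diagrams act on it through moves. The range of the Jones--Wenzl projection is an arrow $s$, called the \emph{syllable} of the block. The representation $|s|$ is irreducible of dimension $k+1\ge2$. Here and below, dimension means the vector space dimension.

For a letter $e$, let $\alpha_l(e)$ be the syllable of $(e\bar e)^l$, and let $\alpha_0(e)$ be the identity arrow. If $s$ is as above, the Temperley--Lieb fusion rules give
\begin{equation}\label{eq.fusion}
s\bar s\cong\alpha_0(e)\oplus\alpha_1(e)\oplus\dots\oplus\alpha_k(e).
\end{equation}

\begin{lem}\label{L.rigid}
Let $e,e'$ be letters, with $e$ of color $i$, and write $\alpha_l=\alpha_l(e)$, $\alpha_l'=\alpha_l(e')$. Let $W$ be a product of syllables such that all $\alpha_lW$ and $W\alpha_l'$, $l\ge0$, are irreducible. Suppose $\alpha_kW\cong W\alpha_k'$ for some $k\ge1$. Then $e'$ has color $i$, and the flip $e\bar e\,W\to W\,e'\bar e'$ is a morphism. If $q_i\ne1$, then $W$ has no syllable of color $i$.
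\end{lem}
\begin{proof}
Comparing highest weights for the $i$-th factor of $L$ shows that $e'$ has color $i$. We have $\alpha_k\alpha_kW\cong W\alpha_k'\alpha_k'$. Comparing the dimensions of the irreducible summands gives a unitary $c\in\Mor(\alpha_1W,W\alpha_1')$. For the same reason,
$$c_2:=(c\otimes1)(1\otimes c)\colon\alpha_1\alpha_1W\to W\alpha_1'\alpha_1'$$
maps the summand $\alpha_lW$ onto $W\alpha_l'$ for $l=0,1,2$. Let $Z_l\colon|\alpha_l|\to|\alpha_1||\alpha_1|$ be the Temperley--Lieb isometries, which are morphisms for both $e$ and $e'$. By irreducibility there are $\lambda,\mu$ of modulus one with
\begin{equation}\label{eq.half}
c_2(Z_0\otimes1)=\lambda(1\otimes Z_0),\qquad c_2(Z_1\otimes1)=\mu(1\otimes Z_1)c.
\end{equation}

Let $\zeta_{-1},\zeta_0,\zeta_1$ be an orthonormal weight basis of $|\alpha_1|$. Then $Z_0=\sum_j\rho_j\,\zeta_j\otimes\zeta_{-j}$ with $|\rho_j|$ proportional to $q_i^{-j}$. Write $c(\zeta_j\otimes\eta)=\sum_lc_{lj}\eta\otimes\zeta_l$ with operators $c_{lj}$ on $|W|$. The first relation in \eqref{eq.half} reads $(1\otimes c)(Z_0\otimes1)=\lambda(c^*\otimes1)(1\otimes Z_0)$, that is,
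\begin{equation}\label{eq.star}
\rho_j\,c_{-l,-j}=\lambda\rho_l\,c_{lj}^*.
\end{equation}
We claim that $c_{lj}=\delta_{lj}D$ for a single operator $D$.

Suppose $q_i<1$. We use the trace argument familiar from Kac quotients \cite{Sol05}. With the normalized trace, the matrix $t_{lj}=\tr(c_{lj}^*c_{lj})$ is doubly stochastic. Equation \eqref{eq.star} gives $\sum_lq_i^{-2l}t_{lj}=q_i^{-2j}$. The extreme values $j=\pm1$ force $t_{11}=t_{-1,-1}=1$, so $c_{lj}=0$ for $l\ne j$. Let $\mathsf E,\mathsf K$ be the usual generators of $U_{q_i}(\mathfrak{su}_2)$, with $\Delta\mathsf E=\mathsf E\otimes1+\mathsf K\otimes\mathsf E$. Apply $c\,\Delta\mathsf E=\Delta\mathsf E\,c$ to $\zeta_0\otimes\eta$ and compare the coefficients of $\zeta_1$. We get $c_{11}=\mathsf Kc_{00}$. So the positive operator $\mathsf K$ on $|W|$ is unitary, and it equals $1$. Hence the $i$-th factor of $L$ acts trivially on $|W|$, which means that $W$ has no syllable of color $i$. The claim follows from Schur's lemma.

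Suppose $q_i=1$. The flip on $|\alpha_1||\alpha_1|$ is a combination of the projections $Z_lZ_l^*$, so $c_2$ intertwines it. This says that the $c_{lj}$ commute with each other. By \eqref{eq.star} their span is self-adjoint, so they can be diagonalized simultaneously. The joint eigenvalues form a finite set of $3\times3$ matrices. Since $c$ is equivariant, this set is invariant under conjugation by $SU(2)$. That group is connected and acts irreducibly on $|\alpha_1|$, so all these matrices are scalar. This proves the claim.

Now $D$ is unitary, and the second relation in \eqref{eq.half} gives $D^2=\mu D$. So $c$ is a multiple of the flip. Since $e\bar e=\alpha_0\oplus\alpha_1$, the lemma follows.
\end{proof}

\subsection{All morphisms come from moves}
A concatenation of blocks with hyperplanes $h_1,\dots,h_m$ is called \emph{reduced} if there are no $j<k$ such that $h_j=h_k$ and all of $h_{j+1},\dots,h_{k-1}$ cross $h_j$.

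\begin{thm}\label{T.moves}
For any paths $\pi,\pi'$ with the same ends, $\Mor(\pi,\pi')$ is spanned by the diagrams of sequences of moves.
\end{thm}
\begin{proof}
Cups and caps are moves, so the statement is invariant under rotation. It suffices to treat $\Mor(1,\pi)$ for a closed path $\pi$. If $\pi$ has no letters, it is a unit and the statement is clear. Otherwise regroup it into $m\ge1$ blocks with syllables $s_1,\dots,s_m$, indexed modulo $m$. We use induction on $m$ and, for fixed $m$, on the number of letters.

\emph{Step 1: reductions.} Suppose some cyclic rotation of $\pi$ is not reduced, as witnessed by $j<k$. By (M3) and Lemma \ref{L.lift}, we can slide the $j$-th block across the following blocks until it merges with the $k$-th. These moves are invertible and the blocks in between remain blocks, so the induction hypothesis applies. We may therefore assume that all cyclic rotations are reduced.

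Let $P$ be the tensor product of the Jones--Wenzl projections. For $\xi\in\Mor(1,\pi)$, the vector $(1-P)\xi$ is a sum of morphisms into shorter paths with at most $m$ blocks, followed by cups. By induction it is spanned by moves. It remains to show that $\Mor(1,s_1\cdots s_m)=0$. Suppose that this space is non-zero.

\emph{Step 2: for any reduced path with $k$ blocks, where $2k-2<m$, the product of its syllables is irreducible.} This is clear for $k\le1$. Let $\sigma$ be such a path with $k\ge2$. The cyclic word $\sigma\bar\sigma$ consists of $2k-2$ blocks, since the blocks at both ends merge with their conjugates. By induction, $\End(\sigma)$ is spanned by diagrams of homotopies, and these satisfy \eqref{eq.strings}.

Suppose such a diagram has a string with both ends in the source row. Choose one whose ends are closest, and let $h$ be its hyperplane. The strings of all letters between its ends cross it, so their hyperplanes cross $h$. Since $\sigma$ is reduced, both ends lie in one block. Since $h$ does not cross itself, they are adjacent. So the diagram vanishes on the product of the syllables. If there is no such string, the diagram is a permutation. It preserves hyperplanes and the order of the letters within each hyperplane, so it is the identity.

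\emph{Step 3: $m$ is even.} Let $m=2n+1$. By Step 2 and Frobenius reciprocity, $s_j\cdots s_{j+n}$ is isomorphic to the conjugate of $s_{j+n+1}\cdots s_{j+2n}$ for every $j$. Take dimensions and multiply over all $j$. With $d=\prod_j\dim|s_j|$ we get $d^{n+1}=d^n$, which is absurd.

\emph{Step 4: a flip.} Let $m=2n$ and $W=s_1\cdots s_{n-1}$. By Step 2 we have $Ws_n\cong\bar s_0\bar s_{-1}\cdots\bar s_{1-n}$. Since $s_0\bar s_0$ is reducible, so is $s_0Ws_n$. Frobenius reciprocity gives
$$\dim\Mor(\bar s_0s_0W,\;Ws_n\bar s_n)\ge2.$$
Let $e$ be the first letter of $\bar s_0$ and $e'$ the first letter of $s_n$. The arrows $\alpha_l(e)W$ and $W\alpha_l(e')$ come from reduced paths with at most $n$ blocks, so they are irreducible. By \eqref{eq.fusion} and a comparison of dimensions, $\alpha_k(e)W\cong W\alpha_k(e')$ for some $k\ge1$. By Lemma \ref{L.rigid}, the flip $e\bar eW\to We'\bar e'$ is a morphism.

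\emph{Step 5: a contradiction.} Let $h$ be the hyperplane of $s_0$ and put $W_j=s_{j+1}\cdots s_{n-1}$. We show for $j=0,\dots,n-1$ that the hyperplanes of $s_1,\dots,s_j$ cross $h$, and that the flip $e_j\bar e_jW_j\to W_je'\bar e'$ is a morphism for some letter $e_j$ with hyperplane $h$. For $j=0$ take $e_0=e$.

Assume this for some $j<n-1$. Combining the flip with a rotation of its adjoint shows that the flip of $e_j\bar e_j$ with $W_j\bar W_j$ is a morphism. Let $f$ be the first letter of $s_{j+1}$. By \eqref{eq.fusion}, $f\bar f$ embeds in $W_j\bar W_j$. So the flip $e_j\bar e_jf\bar f\to f\bar fe_j\bar e_j$ is a morphism, and it is a diagram by the last claim of Lemma \ref{L.rigid}. Reducedness gives $f\not\approx e_j$. By Lemma \ref{L.local}(2), the edges $e_j$ and $f$ span a square, so the hyperplane of $s_{j+1}$ crosses $h$. Sliding across this square, we get a letter $e_{j+1}$ with hyperplane $h$ such that the flip $e_j\bar e_js_{j+1}\to s_{j+1}e_{j+1}\bar e_{j+1}$ is a morphism. Compose its inverse with the flip for $W_j$ and take the partial trace over $s_{j+1}$. This gives the flip for $W_{j+1}$.

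For $j=n-1$, the identity diagram lies in $\Mor(e_{n-1}\bar e_{n-1},e'\bar e')$. By Lemma \ref{L.local}(1) we have $e'\approx e_{n-1}$, so $s_n$ has hyperplane $h$. Thus $s_0s_1\cdots s_n$ is not reduced. As $n+1\le m$, this contradicts Step 1.
\end{proof}

\subsection{The correspondence}

\begin{thm}\label{T.main}
Let $F_1,\dots,F_r$ have size at least two and satisfy $F_i\bar F_i=\pm1$. Then $\X\mapsto K_\X$ is a bijection from the admissible cubulations onto the intermediate quantum groups. It has the following properties.
\begin{enumerate}
\item $K_\X\supset K_{\X'}$ if and only if there is a morphism $\X\to\X'$.
\item $K_\X\subset O^+(F_1)*\dots*O^+(F_r)$ if and only if all $a_i^2=1$ in $\Gamma$.
\item If all $\delta_i>2$, the intertwiner spaces of every intermediate quantum group are spanned by colored pair partitions.
\end{enumerate}
\end{thm}
\begin{proof}
Injectivity and (1) are Proposition \ref{P.order}. Statements (2) and (3) follow from the definition of $\Cat_\X$ once we know surjectivity.

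Let $K$ be intermediate and let $Y$ be its median graph. The representations $u_i$ and $\bar u_i$ of $K$ are conjugate letters $\star\to\star$. So words are closed paths at $\star$, and $\F$ acts on $Y$ with $a_io$ adjacent to $o$. The words which moves turn into the empty path form a normal subgroup of $\F$ acting trivially on $Y$. Let $\Gamma$ be the quotient.

The color of a letter is constant on hyperplanes and invariant under $\Gamma$. Two hyperplanes of color $i$ cross only if $q_i=1$, since squares come from diagrams. To see that $\X=(\Gamma,Y,o)$ is an admissible cubulation, it remains to show that each hyperplane $h$ occurs along the walk of a word. Choose a path $\pi$ from $\star$ which passes through $h$. The representation $\pi\bar\pi$ of $K$ embeds in a direct sum of representations $u^w$. By Theorem \ref{T.moves}, the diagram of some sequence of moves from $\pi\bar\pi$ to a word $w$ does not annihilate $\xi_+\otimes\dots\otimes\xi_+$. Caps annihilate $\xi_+\otimes\xi_+$, so this diagram joins each letter of $\pi\bar\pi$ to a letter of $w$. By \eqref{eq.strings}, $h$ occurs along $w$.

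Theorem \ref{T.moves} and Lemma \ref{L.lift} give $\Mor_K(1,u^w)\subset\Cat_\X(\emptyset,w)$. Conversely, let $p$ be a filling of $w$. By Lemma \ref{L.lift}, $p\in\Mor(z,u^w)$ for some unit $z$. Since $w=1$ in $\Gamma$, some diagram $p'$ lies in $\Mor(1,u^w)$. Then $T_{p'}^*T_p$ is a non-zero morphism $z\to1$, so $z=1$. Hence $K=K_\X$.
\end{proof}

\section{Interpolating products}\label{sec.prod}

From now on $r=2$. We write $a,b$ for $a_1,a_2$, and $u,v$ for the fundamental representations of $G,H$.

\subsection{The classification}
Put $C_u=\spanlin\{u_{ij}\}$ and $C_v=\spanlin\{v_{ij}\}$.

\begin{defn}\label{D.product}
An \emph{interpolating product} assigns to every pair of compact matrix quantum groups a quantum group $G\circ H$ with $G\times H\subset G\circ H\subset G*H$, subject to two conditions.
\begin{enumerate}
\item[(P1)] If $G'\subset G$ and $H'\subset H$, then $G'\circ H'=(G\circ H)\cap(G'*H')$.
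\item[(P2)] The ideal of $\Pol(G)*\Pol(H)$ which defines $G\circ H$ depends on $u$ and $v$ only through $C_u$ and $C_v$.
\end{enumerate}
A cubulation is \emph{rectangular} if hyperplanes of the same color do not cross and no element of $\Gamma$ exchanges the sides of a hyperplane.
\end{defn}

\begin{lem}\label{L.unitary}
Let $F_1,F_2$ be any invertible matrices with $\delta_1,\delta_2>2$. The quantum groups between $U^+(F_1)\times U^+(F_2)$ and $U^+(F_1)*U^+(F_2)$ correspond bijectively to the rectangular cubulations. Their fixed vectors are spanned by the fillings, and each string of a filling joins a letter to its inverse.
\end{lem}
\begin{proof}
The fixed vectors of the tensor product have a basis of pairings which join letters to their inverses and have no crossing of equal colors \cite{Ban97}. The operations on this basis depend only on $\delta_1,\delta_2$. So we may take the $F_i$ as in Subsection \ref{secc.TK}. These pairings are the fillings of the grid $\Z^2$. By Theorem \ref{T.main}, we must show that an admissible $\X$ has a morphism to the grid exactly if no element exchanges the sides of a hyperplane.

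A morphism to the grid folds no square, since crossing hyperplanes have different colors. So the orientation of the grid pulls back to an invariant orientation of the hyperplanes. Conversely, orient the hyperplanes invariantly so that the edges from $o$ to $ao$ and $bo$ are positive. Counting with signs the hyperplanes of each color between $o$ and $x$ gives an equivariant map $X\to\Z^2$. It sends squares to squares, so it is a morphism.
\end{proof}

Let $\X$ be rectangular and let $p$ be a filling of a word of length $n$. For each string, with ends $s<t$, choose $x$ in $C_u$, $C_u^*$, $C_v$ or $C_v^*$ according as the $s$-th letter is $a$, $a^{-1}$, $b$ or $b^{-1}$. Put $y_s\otimes y_t=x_{(1)}\otimes S(x_{(2)})$ in Sweedler's notation, where $S$ is the antipode. We define $G\circ_\X H\subset G*H$ by all the relations
\begin{equation}\label{eq.rel}
y_1y_2\cdots y_n=\prod_{\text{strings}}\epsilon(x).
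\end{equation}

Let $G\subset U^+(F_1)$ and $H\subset U^+(F_2)$. Replace the representation at the right end of each string by the equivalent contragredient of the one at the left end. The cup then becomes $\sum_ke_k\otimes e_k$, and \eqref{eq.rel} says exactly that $T_p$ is fixed. So $G\circ_\X H$ is a quantum group containing $G\times H$, and $U^+(F_1)\circ_\X U^+(F_2)$ is the one in Lemma \ref{L.unitary}. Conditions (P1) and (P2) are visible in \eqref{eq.rel}.

\begin{thm}\label{T.products}
Every interpolating product equals $\circ_\X$ for a unique rectangular cubulation $\X$. We have $G\circ_\X H\supset G\circ_{\X'}H$ for all $G,H$ if and only if there is a morphism $\X\to\X'$.
\end{thm}
\begin{proof}
Uniqueness and the second claim follow from Lemma \ref{L.unitary}, Proposition \ref{P.order} and (P1).

Let $G_0$ and $H_0$ be the duals of the free groups on $g_+,g_-$ and on $k_+,k_-$, with $C_u=\spanlin\{g_\pm\}$ and $C_v=\spanlin\{k_\pm\}$. We first show that $G_0\circ_\X H_0$ determines $\X$. It is the dual of a group $\Lambda_\X$, whose relators are obtained by labeling the two ends of each string of a filling with a generator and its inverse. Let $h_a,h_b$ be the hyperplanes of $\{o',ao'\}$ and $\{o',bo'\}$ in a rectangular cubulation $\X'$. Consider the assignment
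$$g_\pm\mapsto h_a^{\pm1}a,\qquad k_\pm\mapsto h_b^{\pm1}b$$
with values in $A(X')\rtimes\Gamma'$. It sends the relators of a filling of $w$ to the elements $h_1^{\epsilon_1}\cdots h_n^{\epsilon_n}\cdot w$ with opposite signs on each string. So it kills them exactly if the filling is balanced in $\X'$. By Lemma \ref{L.balanced} it factors through $\Lambda_{\X'}$. If $\Lambda_\X=\Lambda_{\X'}$, then every filling in $\X$ is balanced in $\X'$ and conversely. Proposition \ref{P.order} gives $\X=\X'$.

Now let $\circ$ be an interpolating product, and let $F_1,F_2$ be diagonal of size at least three. By Lemma \ref{L.unitary} and (P1), there is a rectangular $\X$ such that $\circ$ and $\circ_\X$ agree on all pairs of subgroups of $U^+(F_1)$ and $U^+(F_2)$. One such pair is $G_0,H_0$ with $u=\operatorname{diag}(g_+,g_-,\dots,g_-)$ and $v=\operatorname{diag}(k_+,k_-,\dots,k_-)$. By (P2) and the previous paragraph, $\X$ does not depend on $F_1,F_2$. Finally, any $G$ becomes a subgroup of such a $U^+(F)$ when $u$ is replaced by a suitable unitary conjugate of $u\oplus u\oplus u$. So (P2) gives ${\circ}={\circ_\X}$.
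\end{proof}

The theorem concerns products defined for all pairs. We do not claim that, for an arbitrary fixed pair, each quantum group between $G\times H$ and $G*H$ has the form $G\circ_\X H$.

\subsection{Two consequences}

\begin{cor}\label{C.many}
There are $2^{\aleph_0}$ interpolating products. They give $2^{\aleph_0}$ distinct quantum groups $G\circ H$ whenever the degrees of reflection $m,n$ of $G,H$ differ from one and are not both two.
\end{cor}
\begin{proof}
There are countably many diagrams, which gives the upper bound. For a normal subgroup $J\subset[\F,\F]$ of $\F$, let $\F/J$ act on the grid. The corresponding product of $\hat\Z_m$ and $\hat\Z_n$ is the dual of $\Z_m*\Z_n$ modulo the image of $J$. By (P1) it is determined by $G\circ H$. Every normal subgroup of $\Z_m*\Z_n$ inside the commutator subgroup is such an image. This group is SQ-universal \cite[Section V.10]{LS77}, so it has $2^{\aleph_0}$ normal subgroups. Each is generated by its intersection with the commutator subgroup and at most two more elements. So there are $2^{\aleph_0}$ such intersections.
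\end{proof}

Discrete groups have many associative products between the direct and the free one, such as Golovin's nilpotent products \cite{Gol50}. Here the situation is different.

\begin{cor}\label{C.assoc}
If an interpolating product is associative, or does not depend on the choice of fundamental representations, then it is the free product or the tensor product.
\end{cor}
\begin{proof}
The product of $G$ with the trivial group is $G$ with fundamental representation $u\oplus1$. So under either assumption, $\Pol(G\circ_\X H)$ does not change when $1$ is added to $C_u$ and $C_v$. If no filling has a crossing, then \eqref{eq.rel} holds in $G*H$. Otherwise take two crossing strings of a filling and choose $x=1$ on all the others. We obtain $x_{(1)}y_{(1)}S(x_{(2)})S(y_{(2)})=\epsilon(x)\epsilon(y)$, which means $xy=yx$. Here $x$ and $y$ run through the entries of $u$ or $\bar u$ and of $v$ or $\bar v$, in some order. An element commuting with the entries of a unitary matrix commutes with their adjoints, so $\Pol(G)$ and $\Pol(H)$ commute.
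\end{proof}

\section{The orthogonal case}\label{sec.orth}

\subsection{The complete list}

\begin{defn}\label{D.starl}
For $l\in\N_0$, let $P_l$ be the diagram with the word $(ab)^l(ba)^l$ in both rows, in which the letters $b$ are joined vertically and the letters $a$ of each row are joined by nested strings. For $G\subset O_N^+$ and $H\subset O_M^+$, let $G*_lH$ be the subgroup of $G*H$ in which $T_{P_l}$ is an intertwiner. Put $G*_\infty H=\bigcap_lG*_lH$.
\end{defn}

Thus $*_0$ is the free product. Rotating $P_1$ shows that $G*_1H$ is defined by the commutation of all $u_{ij}u_{kl}$ with all $v_{i'j'}v_{k'l'}$.

\begin{thm}\label{T.orth}
For $N,M\ge3$, the quantum groups between $O_N^+\times O_M^+$ and $O_N^+*O_M^+$ are given by the products $*_l$ with $0\le l\le\infty$, the products $\ttimes$ and $\timess$, and the products $\times_{2k}$ with $k\in\N_0$. They are pairwise distinct and satisfy the inclusions of Theorem \ref{T.C}.
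\end{thm}
\begin{proof}
By Theorem \ref{T.main}, we must list the cubulations with $a^2=b^2=1$ in which hyperplanes of equal color do not cross. Let $D_\infty=\langle a,b\mid a^2,b^2\rangle$ act on the grid by
$$a(x,y)=(1-x,-y),\qquad b(x,y)=(-x,-1-y),$$
and put $o=(0,0)$. We obtain the following cubulations.
\begin{itemize}
\item The strips $X_l=\{(x,y)\mid-l\le x-y\le l+1\}$ for $0\le l\le\infty$, with $\Gamma=D_\infty$. They are connected sublattices of $\Z^2$, hence median.
\item The two ladders obtained by reducing one coordinate modulo $2$, with $\Gamma=D_\infty$.
\item The square obtained by reducing both coordinates, with $\Gamma=D_\infty/\langle(ab)^{2k}\rangle$ for $k\in\N_0$.
\end{itemize}
The inclusions and reductions are morphisms, which gives the order.

In any of the cubulations to be listed, let $e_j$, $j\in\Z$, be the edges of the walk $\dots,bo,o,ao,abo,\dots$, with $e_0=\{o,ao\}$. Let $h_j$ be their hyperplanes. The color of $h_j$ is given by the parity of $j$, and $D_\infty$ acts on the indices by the maps $j\mapsto\pm j+2n$. In $X_l$ the $h_j$ are distinct, and $h_j$ crosses $h_k$ exactly if $|j-k|$ is odd and less than $2l$. By Proposition \ref{P.order}, a cubulation is determined by $\Gamma$ and by the equalities and crossings among the $h_j$.

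The hyperplanes of one color are all equal or all distinct. Indeed, take $h_j=h_k$ of that color with $k-j>0$ minimal. If $k-j>2$, then $h_{j+2}$ separates $e_j$ from $e_k$, so it crosses $h_j$ by (M3). This is excluded, so $k=j+2$, and all hyperplanes of the color coincide. In that case they cross every $h_i$ of the other color, since $h_i$ separates $e_{i-1}$ from $e_{i+1}$.

If both colors have a single hyperplane, the graph is the square. The kernel of the action of $D_\infty$ on it is $\langle(ab)^2\rangle$, so $\Gamma$ is one of the listed groups. In all other cases $D_\infty$ acts faithfully on the hyperplanes. If just one color has a single hyperplane, we get a ladder.

If all $h_j$ are distinct, then crossing depends only on the odd number $|j-k|$. Suppose $h_0$ crosses $h_d$, where $d\ge3$. The hyperplane $h_2$ separates $e_0$ from $e_d$ and does not cross $h_0$. So it separates $e_d$ from a square in which $h_0$ crosses $h_d$, and thus it crosses $h_d$. Hence the crossing distances form an initial segment of the odd numbers, and we get some $X_l$.

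It remains to identify the products. Each is the largest member of the list having its defining diagrams as intertwiners, and we use Lemma \ref{L.balanced} to exclude larger members. The diagram $P_l$ comes from a homotopy inside the box $[0,l]^2\subset X_l$, and for $l\ge1$ it forces $h_0$ to cross $h_{2l-1}$. So $*_l$ corresponds to $X_l$, also for $l=\infty$. The flip $aab\to baa$ defining $\ttimes$ forces $h_0=h_{-2}$, and it comes from a homotopy in the ladder with one hyperplane of color $a$. The other ladder gives $\timess$, and the square with $\Gamma=D_\infty$ gives $\times_0$. The diagram $(ab)^k\to(ba)^k$ defining $\times_{2k}$ comes from a homotopy in the square, and it is an intertwiner exactly if $(ab)^{2k}=1$ in $\Gamma$.
\end{proof}

The condition on the crossing distances resembles the semigroup condition of Mang and Weber \cite{MW19} for unitary pair partitions.

\subsection{Strictness}

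\begin{thm}\label{T.strict}
Let $G$ and $H$ be orthogonal quantum groups. The products of $G$ and $H$ listed in Theorem \ref{T.orth} are pairwise distinct if and only if both $G$ and $H$ properly contain $\{\pm1\}$.
\end{thm}
\begin{proof}
Tripling $u$ and $v$ does not change the relations. So we may assume $N,M\ge3$, and the inclusions of Theorem \ref{T.orth} are inherited. Let $A_0\subset\Pol(G)$ and $B_0\subset\Pol(H)$ be generated by the entries of $u\otimes u$ and $v\otimes v$.

If $G=\{\pm1\}$, then $A_0=\C$ and $G\ttimes H=G*H$. If $-1\notin G$, the degree of reflection is one, so an odd tensor power of $u$ has a non-zero fixed vector \cite[Proposition 5.3]{GW22}. Then $A_0=\Pol(G)$ and $G\ttimes H=G\times H$. The same applies to $H$, so the condition is necessary.

Assume the condition. Then $\Pol(G)$ and $\Pol(H)$ are $\Z_2$-graded, and $A_0,B_0\ne\C$. Take a cubulation from the list. Let $\mathcal R$ be the free product of one copy of $\Pol(G)$ for each hyperplane of color $a$ and one copy of $\Pol(H)$ for each hyperplane of color $b$, modulo commutation of the copies whose hyperplanes cross. The group $\Gamma$ permutes the copies. Since $a$ fixes $h_0$ and $b$ fixes $h_{-1}$, the gradings give a homomorphism
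$$\Pol(G*H)\to\mathcal R\rtimes\Gamma,\qquad u_{ij}\mapsto u_{ij}^{(h_0)}a,\quad v_{ij}\mapsto v_{ij}^{(h_{-1})}b.$$
It sends the representation of a word $w$ to the tensor product of the copies along its walk, multiplied by $w\in\Gamma$. Each step of a homotopy intertwines these tensor products. So the homomorphism factors through the product belonging to the cubulation.

Suppose $G*_lH=G*_{l+1}H$. Use $X_l$, and apply the counit to all copies except those of $h_0$ and $h_{2l+1}$. The relation of $P_{l+1}$ becomes that of $P_1$ in $\Pol(G)*\Pol(H)$. Then $A_0$ and $B_0$ commute in the free product, which is false.

Suppose $G\ttimes H\subset G\timess H$. Use the ladder of $\ttimes$, and apply the counit to all copies except that of $h_1$. The relation of the flip $abb\to bba$ gives $B_0=\C$, which is false. By symmetry, $G\ttimes H$ and $G\timess H$ are incomparable. Hence both differ from $G*_\infty H$ and from $G\times_0H$.

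Finally, the intersection of $G\times_{2k}H$ with $\{\pm1\}*\{\pm1\}$ is the dual of $D_\infty/\langle(ab)^{2k}\rangle$, as in \cite{GW22}. It determines $k$.
\end{proof}

\begin{rem}
Orthogonality matters in the second paragraph of this proof. The arXiv version of \cite{GW22} asserts, in the proof of Theorem B, that $G\ttimes H=G\times H$ whenever $G$ has degree of reflection one. This fails in general. Let $G$ be the dual of $S_4$ with $u=\operatorname{diag}(s,t)$, where $s=(123)$ and $t=(1234)$. The orders are coprime, so the degree of reflection is one. But $\Lambda=\langle st^{-1},s^{-1}t\rangle$ fixes the point $2$. So $G\ttimes\hat\Z$ is the dual of $S_4*_\Lambda(\Lambda\times\Z)$, which differs from $S_4\times\Z$.
\end{rem}

\end{document}
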